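\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{numpar}[section]
\renewcommand*{\thenumpar}{\thesection.\arabic{numpar}}
\newcommand*{\newpar}[1]{\refstepcounter{numpar}\medskip\textbf{\thenumpar.#1}}
\newcounter{numitem}[section]
\newcommand*{\newitem}{\refstepcounter{numitem}\medskip\textbf{\thenumitem. }}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}{\overline}
\newcommand*{\ul}{\underline}
\newcommand*{\wt}{\widetilde}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\EE}{\mathsf E}
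\newcommand*{\PP}{\mathsf P}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Uniqueness of the true self-repelling motion]{On the uniqueness of the\\true self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The true self-repelling motion of T\'oth and Werner satisfies a regularised form of the noiseless equation $dX_t=-\nabla L_t(X_t)\,dt$, where $L$ is the local time of $X$. We prove that it is the only solution among self-similar processes with a \emph{local} and \emph{homogeneous} interaction. Locality means here that the parts of the path above and below any level are independent. We assume neither a Markov property nor symmetry, and we prescribe no law for the local times. The index $2/3$ and the coefficient $1/4$ of the boundary term in the equation turn out to be forced, and the equation with the opposite sign has no solution in this class. The proof rests on a description of the joint Ray--Knight curves of every process in the class. This description also shows that the members with a Markovian pair $(X,L)$ depend on finitely many parameters.
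\end{abstract}

\maketitle

%============================================
\section{Introduction}
The true self-repelling motion was constructed by T\'oth and Werner~\cite{TW} as the continuous counterpart of the ``true'' self-avoiding walk on the integers~\cite{APP,Toth}. It is self-similar with index $2/3$ and is not a semimartingale. The subject of this paper is the extent to which the process is determined by its equation of motion.

\newpar{}
Let $X$ be the true self-repelling motion, $L_t(x)$ its local time, and $\ol X$, $\ul X$ its running maximum and minimum. It is proved in~\cite{TW} that, in a sense recalled in Appendix~\ref{app},
\begin{equation}
\label{eq:TW}
\lim_{\eps\downarrow0}\int_0^t\frac{L_s(X_s+\eps)-L_s(X_s-\eps)}{2\eps}\,ds
=-X_t+\frac14\big(\ol X_t+\ul X_t\big).
\end{equation}
Thus, inside its past range, the particle is pushed down the gradient of its own local time, and no noise acts on it. In addition, the pair $(X_t,L_t(\cdot))$ is Markov and the interaction is local. Two simple observations show that neither the equation nor these structural properties suffice, on their own, to identify the process.

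\begin{example}
\label{ex:1}
The limit in~\eqref{eq:TW} is a limit in probability. Hence every law that is absolutely continuous with respect to the law of $X$ gives another solution. One may, for instance, condition on $\{X_1>0\}$.
\end{example}

\begin{example}
\label{ex:2}
Run a Brownian motion with the clock that replaces its local time by the square root of its local time. The resulting process is self-similar with index $2/3$, its interaction is local, and together with its local time it is Markov (see Section~\ref{sec:ex}). It is not the true self-repelling motion.
\end{example}

This leaves the following problem.

\smallskip\noindent
\textbf{Question~I.}
\emph{Is the true self-repelling motion the only self-similar solution of~\eqref{eq:TW} whose interaction is local and the same at all places?}

\smallskip
We prove that it is. Locality is formalised as the independence of the parts of the path above and below each level. Every recurrent nearest-neighbour walk whose steps depend only on the numbers of crossings of the two adjacent edges has the discrete version of this property, and the Ray--Knight approach of~\cite{Toth} is built on it.

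\newpar{}
The proof begins without the equation, and so it also addresses a second problem.

\smallskip\noindent
\textbf{Question~II.}
\emph{How much freedom is left by self-similarity, locality, homogeneity and the Markov property alone?}

\smallskip
We show that such a process is determined by its index and by three numbers on each side of the origin. Two of them describe a single Ray--Knight curve, and the third is the rate at which different curves decorrelate.

\newpar{}
In~\cite{TW} the process is built from a system of coalescing Brownian motions, which goes back to Arratia~\cite{Arratia}, and \eqref{eq:TW} is derived afterwards. Later work starts from the same system. This applies to the computation of marginals in~\cite{DT}, to the invariance principles in~\cite{NR,KP}, and to the construction above a general barrier in~\cite{Mareche}.

The results closest to ours identify a process from the \emph{joint} law of its Ray--Knight curves. See~\cite{KMMP}, where functional limit theorems are obtained in this way, and \cite[Prop.~4.7]{Yu}. Our Lemma~\ref{lem:rec} is a version of this known principle. In those papers the joint law is an input, supplied by a discrete model or by a construction. Here it is the unknown, and the work consists in deducing it from the equation. We are not aware of an earlier uniqueness theorem for~\eqref{eq:TW}.

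Three further ideas are borrowed. A single curve is identified by Lamperti's theorem~\cite{Lamperti}. The description of a monotone flow by a positive definite correlation function is due to Harris~\cite{Harris}. Expressing the integral in~\eqref{eq:TW} through the curves is the approach of~\cite{TW}.

Section~\ref{sec:set} fixes the setting, Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:flow} contains two lemmas on Ray--Knight curves, and Section~\ref{sec:proofs} the proofs of the theorems. The published results on which we rely are stated in Appendix~\ref{app}.

%============================================
\section{Setting and Definitions}
\label{sec:set}
\newpar{}
By a \emph{motion} we mean a continuous real process $X$ with $X_0=0$ that a.s. has a jointly continuous occupation density $(L_t(x);\,t\ge0,\,x\in\bbR)$ with $L_\infty(x)=\infty$ for all~$x$. Such a process has no interval of constancy, the measure $dL_t(x)$ is carried by $\{t:X_t=x\}$, and for $t>0$ the support of $L_t(\cdot)$ is $[\ul X_t,\ol X_t]$. For $x,y\in\bbR$ and $h\ge0$ put
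\[
\tau(x,h)=\inf\{t:L_t(x)>h\},\qquad F_{x,y}(h)=L_{\tau(x,h)}(y).
\]
We have $X_{\tau(x,h)}=x$. The functions $y\mapsto F_{x,y}(h)$ are the \emph{Ray--Knight curves} of~$X$. Since $\int L_t(x)\,dx=t$, for Borel $f\ge0$
\begin{equation}
\label{eq:occ}
\int_0^\infty f(t)\,dt=\int_\bbR\int_0^\infty f(\tau(x,h))\,dh\,dx.
\end{equation}

\newpar{}
The parts of $X$ above and below a level $x$ are the continuous processes $X^{x,+}$ and $X^{x,-}$ defined by
\begin{align*}
(X_t-x)^+&=X^{x,+}\Big(\int_0^tI(X_s>x)\,ds\Big),\\
(x-X_t)^+&=X^{x,-}\Big(\int_0^tI(X_s<x)\,ds\Big).
\end{align*}
Let $\cG_x^+$ and $\cG_x^-$ be the completed $\sigma$-fields they generate. The family $(\cG_x^-)$ increases with $x$, and $(\cG_x^+)$ decreases.

\begin{definition}
A motion is \emph{admissible} if it has the following properties.

\smallskip\noindent
(A) \emph{Locality}: for each $x\in\bbR$, the processes $X^{x,+}$ and $X^{x,-}$ are independent.

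\smallskip\noindent
(B) \emph{Homogeneity}: the law of $X^{x,+}$ is the same for all $x\ge0$, and the law of $X^{x,-}$ is the same for all $x\le0$.

\smallskip\noindent
(C) \emph{Self-similarity}: there is $H>0$ such that $(c^{-H}X_{ct})_{t\ge0}$ has the law of $X$ for all $c>0$.

\smallskip\noindent
It is \emph{Markovian} if, for each $h>0$, the paths before and after $\tau(0,h)$ are conditionally independent given $L_{\tau(0,h)}(\cdot)$.
\end{definition}

The last property follows from the strong Markov property of $(X,L)$. Under~(C), $L_t(0)$ has the law of $t^{1-H}L_1(0)$, so $H<1$. We set
\[
\alpha=\frac H{1-H}\in(0,\infty).
\]

\begin{remark}
Under~(C), condition~(A) is equivalent to a mere decay of dependence with distance. Let $a(r)$ be the supremum of $|\PP(E\cap E')-\PP(E)\PP(E')|$ over $x\in\bbR$, $E\in\cG_x^-$ and $E'\in\cG^+_{x+r}$. By~(C), $a(r)$ is the same for all $r>0$. If $a(r)\to0$ as $r\to\infty$, then $a\equiv0$, and (A) follows because $X^{x+r,+}\to X^{x,+}$ pointwise as $r\downarrow0$.
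\end{remark}

\newpar{}
Denote by $J_\eps(t)$ the integral on the left-hand side of~\eqref{eq:TW}. Given $\lambda,\theta_+,\theta_-\in\bbR$, we say that a motion \emph{solves the equation}
\begin{equation}
\label{eq:main}
\lim_{\eps\downarrow0}J_\eps(t)=-\lambda X_t+\theta_+\ol X_t+\theta_-\ul X_t
\end{equation}
if the convergence holds in measure with respect to $e^{-t}dt\otimes\PP$. This is the case if it holds in probability at each fixed time. By~\eqref{eq:occ}, it is also the case if it holds in probability at each of the times $\tau(x,h)$, $h>0$.

%============================================
\section{Characterisation of the True Self-Repelling Motion}
\label{sec:main}
From now on $X^*$ denotes the true self-repelling motion. It is admissible and solves~\eqref{eq:TW} (see Section~\ref{sec:ex}). Our main result answers Question~I.

\begin{theorem}
\label{th:uniq}
Let $\lambda\ne0$. Equation~\eqref{eq:main} has an admissible solution if and only if
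\[
\lambda>0\quad\text{and}\quad\theta_+=\theta_-=\lambda/4.
\]
In this case every admissible solution has the law of $(X^*_{t/\sqrt\lambda})_{t\ge0}$. In particular, $X^*$ is the unique in law admissible solution of~\eqref{eq:TW}.
\end{theorem}

\begin{remark}
(i) The Markov property, the symmetry $X\mapsto-X$ and the value $H=2/3$ are conclusions of the theorem. The case $\lambda<0$ says that there is no admissible ``true self-attracting motion''.

(ii) Locality can also be understood in a weaker sense, namely that the evolution up to the exit from an interval depends only on the local time in that interval. We do not prove uniqueness under this hypothesis in place of~(A). Nor do we know whether (C) can be dropped.
\end{remark}

We turn to general admissible motions. It is enough to describe the positive half-line, since $-X$ is admissible together with~$X$. Put
\[
Y^h_x=F_{0,x}(h),\quad x\ge0,\qquad\zeta^h=\inf\{x\ge0:Y_x^h=0\}.
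\]
The space variable $x$ now plays the role of time. All martingales refer to the filtration $(\cG^-_x)_{x\ge0}$ or, equivalently for continuous martingales, to its right-continuous version.

\begin{theorem}
\label{th:str}
Let $X$ be an admissible motion. There are constants $\sigma>0$, $b\in\bbR$ and a continuous positive definite function $\rho\colon\bbR\to[-1,1]$, $\rho\not\equiv1$, such that the following holds for all $h,k>0$.

(i) $\zeta^h<\infty$, $Y^h$ vanishes after $\zeta^h$, and on $[0,\zeta^h)$
\begin{equation}
\label{eq:sde}
dY^h_x=\sigma(Y_x^h)^{1-\alpha/2}\,dW^h_x+b(Y^h_x)^{1-\alpha}\,dx,
\end{equation}
where $W^h$ is a Brownian motion stopped at $\zeta^h$.

(ii) $Y^h$ and $Y^k$ stay together once they meet, and
\begin{equation}
\label{eq:cov}
d\la W^h,W^k\ra_x=q(Y^h_x,Y_x^k)\,dx,
\end{equation}
where
\[
q(u,v)=\begin{cases}
\rho(\log(v/u))&\text{if }u\ne v\text{ and }uv>0,\\
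1&\text{if }u=v>0,\\
0&\text{if }uv=0.
\end{cases}
\]
\end{theorem}

Note that $\rho(0)<1$ is allowed. The next result answers Question~II.

\begin{theorem}
\label{th:mar}
If an admissible motion is Markovian, then
\begin{equation}
\label{eq:exp}
\rho(s)=e^{-\gamma|s|}\quad\text{for some }\gamma\in(0,\infty],
\end{equation}
where $\gamma=\infty$ stands for $\rho\equiv0$. Its law is determined by $H$ and by the triples $(\sigma,b,\gamma)$ of $X$ and of~$-X$.
\end{theorem}

We make no claim that all values of these parameters occur.

%============================================
\section{Examples}
\label{sec:ex}
\newpar{ The true self-repelling motion.}
By Proposition~\ref{prop:TW} and the Markov property of coalescing Brownian motions, the families $(F_{y,z})_{y<z\le x}$ and $(F_{y,z})_{x\le y<z}$ of $X^*$ are independent. For $x\ge0$ the law of the second family, shifted by $x$, does not depend on~$x$. Lemma~\ref{lem:rec}(i) below and the symmetry of $X^*$ now give (A) and~(B). So $X^*$ is admissible, with $H=2/3$, $\sigma=1$, $b=0$ and $\rho\equiv0$.

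For $\sigma>0$ the motion $(X^*_{t/\sigma})$ has local time $\sigma L_{t/\sigma}$. It is therefore admissible with $H=2/3$, with this value of $\sigma$, and with $b=0$, $\rho\equiv0$. It solves~\eqref{eq:main} with
\begin{equation}
\label{eq:scaled}
\lambda=\sigma^2,\qquad\theta_+=\theta_-=\sigma^2/4.
\end{equation}

\newpar{ Time changes.}
Brownian motion is admissible by excursion theory, and it is Markovian. By the Ray--Knight theorem, its curves are squared Bessel processes of dimension zero with independent increments in $h$ (see \cite[Ch.~XI and~XII]{RY}). Hence $\alpha=1$, $\sigma=2$, $b=0$ and $\gamma=1/2$.

Let $X$ be any admissible motion and $p>0$. The clock $C_t=\int L_t(x)^p\,dx$ is continuous and increases strictly to infinity. Since $dL_t(x)$ is carried by $\{X_t=x\}$, the process $X\circ C^{-1}$ has local time $L_t(x)^p$ at time~$C_t$. Its parts above and below a level arise from those of $X$ by the same operation. So it is admissible, with $\alpha/p$ in place of $\alpha$, and it is Markovian if $X$ is.

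Starting from Brownian motion and from $X^*$, we see that every $H\in(0,1)$ occurs, both with $\gamma<\infty$ and with $\gamma=\infty$. Example~\ref{ex:2} is Brownian motion with $p=1/2$. Its parameters are $H=2/3$, $\sigma=1$, $b=-1/2$ and $\gamma=1$.

%============================================
\section{The Flow of Ray--Knight Curves}
\label{sec:flow}
The local time of $X^{x,+}$ at level $z\ge0$ is a time change of $L_\cdot(x+z)$; for $z=0$ this holds by continuity. Consequently $F_{y,z}$ is $\cG_x^+$-measurable if $y,z\ge x$. Similarly it is $\cG_x^-$-measurable if $y,z\le x$. For an admissible motion and $x\ge0$ we conclude that
\begin{equation}
\label{eq:shift}
(F_{x+y,x+z})_{y,z\ge0}\text{ is a copy of }(F_{y,z})_{y,z\ge0}\text{ independent of }\cG_x^-.
\end{equation}
Moreover, by~(C), for $c>0$
\begin{equation}
\label{eq:scal}
(Y^{ch}_{c^\alpha x})_{h,x\ge0}\text{ has the law of }(cY^h_x)_{h,x\ge0}.
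\end{equation}

\begin{lemma}
\label{lem:flow}
Let $X$ be admissible.

(i) For $x<y$ the function $F_{x,y}$ is nondecreasing and right-continuous, and it takes finitely many values on each bounded interval.

(ii) For $0\le x\le y$ and $h\ge0$, a.s.
\[
F_{y,z}(0)=0\quad\text{and}\quad F_{x,z}(h)=F_{y,z}(F_{x,y}(h))\quad\text{for all }z\ge y.
\]
\end{lemma}

\begin{proof}
(i) The first two properties are inherited from $\tau(x,\cdot)$. If $L_\cdot(y)$ has different values at two visits to $x$, then $X$ visits $y$ in between. A continuous path crosses $[x,y]$ finitely often in bounded time, which gives the third property.

(ii) Let $\tau^+(k)$ be the time spent above $y$ up to $\tau(y,k)$. This is the inverse local time at zero of $X^{y,+}$. It is a finite nondecreasing process, and it is self-similar by (B) and~(C). Hence $\tau^+(0)=0$ a.s. Its set of fixed discontinuities in $(0,\infty)$ is countable and invariant under dilations, hence empty.

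The variable $k=F_{x,y}(h)$ is $\cG_y^-$-measurable and so is independent of $\tau^+$. Thus $\tau^+$ a.s. does not jump at $k$, where we put $\tau^+(0-)=0$. It follows that $X$ spends no time above $y$ during the interval $\{t:L_t(y)=k\}$. This interval contains both $\tau(x,h)$ and $\tau(y,k)$, so the local times at these two instants agree on $[y,\infty)$.
\end{proof}

\begin{lemma}
\label{lem:rec}
(i) For any motion, $X^{x,+}$ is a measurable function of $(F_{x+y,x+z})_{0\le y<z}$, and $X^{x,-}$ is a measurable function of $(F_{x+y,x+z})_{y<z\le0}$. These functions depend neither on $x$ nor on the motion.

(ii) For an admissible motion, the finite-dimensional distributions of $(Y_x^h)_{h,x\ge0}$ determine the law of $X^{0,+}$. The laws of $X^{0,+}$ and $X^{0,-}$ determine the law of~$X$.
\end{lemma}

\begin{proof}
(i) We have $\tau(y,k)\le\tau(z,h)$ if and only if $F_{y,z}(k)\le h$. Therefore
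\[
F_{z,y}(h)=\Leb\{k\ge0:F_{y,z}(k)\le h\},
\]
and the first family determines $F_{y,z}$ for all $y,z\ge x$. For $y>x$, the process $X^{x,+}$ takes the value $y-x$ at the time $\int_x^\infty F_{y,z}(h)\,dz$. These times, for rational $y-x$ and $h$, are dense, because on any time interval the local time increases on an open set of levels. This determines $X^{x,+}$, and $X^{x,-}$ is treated in the same way.

(ii) For $0\le x_0<\dots<x_n$, the maps $F_{x_{i-1},x_i}$ are independent by~\eqref{eq:shift}, and they have the laws of $F_{0,x_i-x_{i-1}}$. Together with Lemma~\ref{lem:flow}(ii) and part~(i), this proves the first claim.

Let $\tau^\pm$ be the inverse local times at zero of $X^{0,\pm}$, so that $\tau(0,\cdot)=\tau^++\tau^-$. They are independent and, as in the previous proof, have no fixed discontinuities. So they a.s. have no common jump. On an interval $(\tau(0,k-),\tau(0,k))$ the path of $X$ is thus the corresponding piece of $X^{0,+}$ or of $-X^{0,-}$, according to which of $\tau^\pm$ jumps at~$k$. Outside these intervals $X=0$. Hence $X$ is a function of the independent pair $(X^{0,+},X^{0,-})$.
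\end{proof}

%============================================
\section{Proofs of the Theorems of Section~\ref{sec:main}}
\label{sec:proofs}
Throughout, $X$ is admissible. Items \ref{it:1}--\ref{it:3} prove Theorem~\ref{th:str}, items \ref{it:4} and~\ref{it:5} prove Theorem~\ref{th:mar}, and items \ref{it:6}--\ref{it:10} prove Theorem~\ref{th:uniq}.

\newitem
\label{it:1}
\emph{A single curve.}
By~\eqref{eq:shift} and Lemma~\ref{lem:flow}(ii), the $Y^h$ form a continuous homogeneous Markov family relative to $(\cG_x^-)$, and $0$ is a trap. Each path has compact support. By~\eqref{eq:scal}, $Y_x^h$ has the law of $hY^1_{xh^{-\alpha}}$, which is weakly continuous in $h\in[0,\infty)$. So the family is strong Markov and is absorbed at $\zeta^h<\infty$. Proposition~\ref{prop:Lam} gives~\eqref{eq:sde} with $\sigma\ge0$.

If $\sigma=0$, then $F_{0,1}(h)$ is strictly increasing for large $h$, contrary to Lemma~\ref{lem:flow}(i). Thus $\sigma>0$, and $W^h$ is a functional of $Y^h$. It is a martingale in $(\cG_x^-)$ because $Y^h$ is Markov in this filtration.

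For $h<k$, the difference $D=Y^k-Y^h$ is nonnegative. As long as both curves stay in a compact subset of $(0,\infty)$, its drift is at most $KD$ for a constant $K$, so $e^{-Kx}D_x$ is a nonnegative supermartingale. Hence $D$ stays at zero once it gets there.

\newitem
\label{it:2}
\emph{The occupation measure of two curves.}
Let $\Delta=\{(u,v):0<u<v\}$. For $(h,k)\in\Delta$ and Borel $E\subseteq\Delta$ put
\[
\mu_{h,k}(E)=\EE\int_0^\infty e^{-x}I_E(Y_x^h,Y_x^k)\,dx,\qquad
\mu=\iint_\Delta e^{-k}\mu_{h,k}\,dh\,dk.
\]
We claim that $\mu$ is equivalent to the Lebesgue measure on~$\Delta$.

Let $B$ be the set of $s>0$ such that the ray $\{(u,ue^s):u>0\}$ meets $E$ in a set of positive length. Then $E$ is Lebesgue null if and only if $B$ is. Consider $S=\log(Y^k/Y^h)$ up to the exit of the pair from~$\Delta$. By~\eqref{eq:scal} and Fubini's theorem, $\mu_{ch,ck}(E)=0$ for a.e. $c>0$ if and only if $S$ a.s. spends zero time in~$B$. By~\eqref{eq:sde} and the Kunita--Watanabe inequality,
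\[
\frac{d\la S\ra_x}{dx}\ge\sigma^2\big((Y_x^h)^{-\alpha/2}-(Y_x^k)^{-\alpha/2}\big)^2>0.
\]
If $B$ is null, the occupation times formula shows that $S$ spends zero time in $B$, and so $\mu(E)=0$.

For the converse, stop $S$ at time $1$ or when the pair leaves a compact neighbourhood of $(h,k)$ in~$\Delta$, whichever comes first. Until then its drift is bounded and $d\la S\ra_x/dx$ is bounded away from zero. Under an equivalent measure it is therefore a time-changed Brownian motion, whose local time is positive near its starting point. So $S$ spends positive time in $B$ whenever $\log(k/h)$ is a density point of~$B$. If $B$ is not null, we get $\mu(E)>0$, and the claim is proved.

\newitem
\label{it:3}
\emph{The correlation function.}
Put $r_\eps(h,k)=\eps^{-1}\EE(W_\eps^hW_\eps^k)$, with $W^0=0$. This is a positive definite kernel with $|r_\eps|\le1$, and by~\eqref{eq:scal}
\begin{equation}
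\label{eq:rscal}
r_\eps(ch,ck)=r_{\eps c^{-\alpha}}(h,k).
\end{equation}
Let $\kappa$ be an adapted density of $\la W^h,W^k\ra$ with $|\kappa|\le1$. By~\eqref{eq:shift} and Lemma~\ref{lem:flow}(ii),
\[
r_\eps(Y_x^h,Y_x^k)=\EE\Big(\frac1\eps\int_x^{x+\eps}\kappa_y\,dy\,\Big|\,\cG_x^-\Big).
\]
As $\eps\downarrow0$, the right-hand side converges to $\kappa_x$ in $L^1(e^{-x}dx\otimes\PP)$. Hence $(r_\eps)$ is Cauchy in each $L^1(\mu_{h,k})$ and, by dominated convergence, in $L^1(\mu)$. Call the limit~$r$. For a.e. $(h,k)\in\Delta$ we then have $\kappa=r(Y^h,Y^k)$ while the pair is in~$\Delta$.

Extend $r$ by symmetry. By item~\ref{it:2}, $r_\eps\to r$ locally in Lebesgue measure on $(0,\infty)^2$. By~\eqref{eq:rscal}, $r$ is a.e. invariant under each dilation, so $r(u,v)=\rho(\log(v/u))$ a.e. for an even Borel function $\rho$ with $|\rho|\le1$. Passing to the limit in the positive definiteness of $r_\eps$, we get $\iint\rho(s-t)f(s)f(t)\,ds\,dt\ge0$ for real $f\in C_c(\bbR)$. By Proposition~\ref{prop:Riesz} we may take $\rho$ continuous and positive definite. This changes $r$ only on a $\mu$-null set. So \eqref{eq:cov} holds for a.e. $(h,k)\in\Delta$; after the pair has left $\Delta$ it follows from item~\ref{it:1}.

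An arbitrary $(h,k)\in\Delta$ is the limit of a coordinatewise decreasing sequence of such pairs $(h_n,k_n)$. Fix $x>0$. By Lemma~\ref{lem:flow}, a.s. $(Y^{h_n},Y^{k_n})=(Y^h,Y^k)$ on $[x,\infty)$ for all large~$n$. Hence \eqref{eq:cov} holds for $(h,k)$ as well.

Suppose that $\rho\equiv1$. Then, for $h\le k<l$, the curves $Y^k$ and $Y^l$ solve~\eqref{eq:sde} with the same Brownian motion on $[0,\zeta^h)$. The coefficients are locally Lipschitz, so the curves do not meet there. Thus $F_{0,1}$ is strictly increasing on the rationals of $[h,\infty)$ on the event $\{\zeta^h>1\}$, which has positive probability for large~$h$. This contradicts Lemma~\ref{lem:flow}(i), and Theorem~\ref{th:str} is proved.

\newitem
\label{it:4}
\emph{The Markovian case.}
We shall use the following fact twice. If $N$ is a square integrable continuous martingale with $N_0=0$, then
\begin{equation}
\label{eq:orth}
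\la N,W^k\ra=0\quad\text{implies}\quad\EE(N_x\,|\,Y^k)=0\text{ for all }x.
\end{equation}
Indeed, $Y^k$ is a strong solution of~\eqref{eq:sde}. So every bounded functional of $Y^k$ is a constant plus a stochastic integral with respect to~$W^k$.

Let $X$ be Markovian and $0<h<k<l$. Then $Y^h$ and $Y^l$ are conditionally independent given $L_{\tau(0,k)}(\cdot)$. The restriction of this function to $(-\infty,0]$ is independent of $(Y^h,Y^k,Y^l)$ by~(A). So $Y^h$ and $Y^l$ are conditionally independent given~$Y^k$. For $j\in\{h,l\}$ put
\[
N^j=W^j-\int_0^\cdot q(Y^j_x,Y^k_x)\,dW_x^k.
\]
This is a functional of $(Y^j,Y^k)$, and $\la N^j,W^k\ra=0$. By~\eqref{eq:orth} and conditional independence,
\[
0=\EE(N^h_xN^l_x)=\EE\int_0^x\big(q(Y^h_y,Y^l_y)-q(Y^h_y,Y^k_y)\,q(Y^k_y,Y^l_y)\big)\,dy.
\]
Dividing by $x$ and letting $x\downarrow0$ gives $\rho(s+t)=\rho(s)\rho(t)$ for all $s,t>0$. Since $\rho$ is continuous, even, bounded and not identically $1$, we obtain~\eqref{eq:exp}.

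\newitem
\label{it:5}
\emph{If \eqref{eq:exp} holds, then $(H,\sigma,b,\gamma)$ determines the law of $X^{0,+}$.}
Here $X$ need not be Markovian. Let $0<h_1<\dots<h_n$. Until it leaves the open set $\{0<u_1<\dots<u_n\}$, the process $(Y^{h_1},\dots,Y^{h_n})$ solves a local martingale problem with smooth coefficients and a strictly positive definite diffusion matrix. Its law up to the exit time is therefore determined by the parameters. At that time the number of distinct nonzero coordinates drops, and by Theorem~\ref{th:str} the remaining ones solve, conditionally on the past, the same problem in a lower dimension. Induction on $n$ and Lemma~\ref{lem:rec}(ii) prove the claim. Applying it to $X$ and $-X$ and using Lemma~\ref{lem:rec}(ii) again, we obtain Theorem~\ref{th:mar}.

\newitem
\label{it:6}
\emph{The index.}
The existence statement of Theorem~\ref{th:uniq} is~\eqref{eq:scaled}. From now on $X$ solves~\eqref{eq:main} with $\lambda\ne0$, and $Z_t$ denotes the right-hand side of~\eqref{eq:main}. The continuous process $Z$ is not identically zero, since $X$ moves inside its past range during some time interval.

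The motion $X'_t=c^{-H}X_{ct}$ has the law of $X$ and hence also solves~\eqref{eq:main}. Its local time is $c^{H-1}L_{ct}(c^Hx)$. Therefore
\[
J'_\eps(t)=c^{2H-2}J_{c^H\eps}(ct),\qquad Z'_t=c^{-H}Z_{ct}.
\]
Letting $\eps\downarrow0$ we find $c^{2H-2}=c^{-H}$. Thus $H=2/3$, $\alpha=2$, and \eqref{eq:sde} becomes
\begin{equation}
\label{eq:bes}
dY_x^h=\sigma\,dW_x^h+\frac b{Y^h_x}\,dx.
\end{equation}
So $Y^h/\sigma$ is a Bessel process, of dimension less than $2$, absorbed at zero. In particular, $Y_1^h$ has a density on $(0,\infty)$ and $\zeta^h$ has a strictly positive density (see~\cite{GY}).

\newitem
\label{it:7}
\emph{Splitting the equation at a level.}
By the occupation times formula and a shift of the space variable, $J_\eps(t)=\eps^{-1}\int_\bbR A_\eps(x,t)\,dx$, where
\[
A_\eps(x,t)=\frac12\int_0^t\big(L_s(x+\eps)\,dL_s(x)-L_s(x)\,dL_s(x+\eps)\big).
\]
Write $v=L_t(x)$ and $w=L_t(x+\eps)$. Integration by parts and the substitution $s=\tau(x,u)$ give $A_\eps(x,t)=\int_0^vF_{x,x+\eps}(u)\,du-vw/2$, that is,
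\begin{equation}
\label{eq:area}
A_\eps(x,t)=\int_0^v(F_{x,x+\eps}(u)-u)\,du+\frac{(w-v)^2}4+\frac{v^2-w^2}4.
\end{equation}
For $a\ge0$ put
\[
R_\eps(a,h)=\frac1\eps\int_a^\infty A_\eps(x,\tau(a,h))\,dx-\theta_+\big(\ol X_{\tau(a,h)}-a\big).
\]
This is a functional of $X^{a,+}$, the same one for all $a$, and $R_\eps(a,0)=0$ a.s. Let $c_\eps(h)$ be its smallest median, which does not depend on $a$ by~(B).

By~\eqref{eq:occ}, there is a sequence $\eps\downarrow0$ along which, for a.e. $(a,h)$, we have $J_\eps(\tau(a,h))\to Z_{\tau(a,h)}$ in probability. In items \ref{it:7}--\ref{it:9} limits are taken along this sequence. Fix $a>0$ for which the convergence holds for a.e.~$h$.

The contribution of $x\in(a-\eps,a)$ to $J_\eps(\tau(a,h))$ tends to zero a.s., by~\eqref{eq:area} and the uniform continuity of $L$ on $[0,\tau(a,h)]\times\bbR$. The contribution of $x\le a-\eps$ is $\cG_a^-$-measurable, and so is $\ul X_{\tau(a,h)}$. Hence $R_\eps(a,h)+V_\eps\to0$ in probability for some variables $V_\eps$ that are independent of $R_\eps(a,h)$. By the symmetrisation inequality and~(B), for a.e. $h>0$ and every $a\ge0$,
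\begin{equation}
\label{eq:conc}
R_\eps(a,h)-c_\eps(h)\to0\quad\text{in probability}.
\end{equation}

Fix one such $h$ and write $Y=Y^h$, $\zeta=\zeta^h$. Note that $\ol X_{\tau(0,h)}=\zeta$. By~\eqref{eq:area} and Lemma~\ref{lem:flow}(ii),
\[
R_\eps(0,h)=U_\eps+Q_\eps-\theta_+(\zeta\wedge1)+R_\eps(1,Y_1),
\]
where
\begin{gather*}
U_\eps=\int_0^1\xi_x^\eps\,dx,\qquad\xi^\eps_x=\frac1\eps\int_0^{Y_x}(F_{x,x+\eps}(u)-u)\,du,\\
Q_\eps=\frac1{4\eps}\int_0^1\big((Y_{x+\eps}-Y_x)^2+Y_x^2-Y_{x+\eps}^2\big)\,dx.
\end{gather*}
The variable $Y_1$ is independent of $R_\eps(1,\cdot)$ and has a density on $(0,\infty)$. So \eqref{eq:conc} also yields $R_\eps(1,Y_1)-c_\eps(Y_1)\to0$ in probability. We arrive at
\begin{equation}
\label{eq:key}
U_\eps+Q_\eps-\theta_+(\zeta\wedge1)+c_\eps(Y_1)-c_\eps(h)\to0\quad\text{in probability}.
\end{equation}
Every term here except $U_\eps$ is a functional of the single curve~$Y$. We now examine separately the drift and the martingale part of~$U_\eps$.

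\newitem
\label{it:8}
\emph{The drift vanishes.}
By~\eqref{eq:bes},
\[
(Y^u_x)^2=u^2+2\sigma\int_0^xY^u_y\,dW^u_y+(2b+\sigma^2)(x\wedge\zeta^u).
\]
The Burkholder--Davis--Gundy and Gronwall inequalities bound both $\|\sup_{x\le1}Y_x^u\|_4$ and $\|(Y_1^u)^2-u^2\|_4$ by $K(1+u)$. Here and below $K$ denotes a finite constant. As $|Y_1^u-u|\le|(Y_1^u)^2-u^2|/u$, it follows that
\begin{equation}
\label{eq:mom}
\sup_{u>0}\|Y_1^u-u\|_4<\infty.
\end{equation}
As $u\to\infty$, we have $\PP(\zeta^u>1)\to1$, and $Y_1^u-u$ converges in law to $N(0,\sigma^2)$. Hence
\[
2u\,\EE(Y_1^u-u)=(2b+\sigma^2)\,\EE(1\wedge\zeta^u)-\EE(Y_1^u-u)^2\to2b.
\]
The function $\Phi(y)=\int_0^y\EE(Y_1^u-u)\,du$ therefore satisfies $|\Phi(y)|\le K\log(2+y)$ and $\Phi(y)/\log y\to b$ as $y\to\infty$.

By \eqref{eq:shift}, \eqref{eq:scal} and~\eqref{eq:mom}, for $x\le1$
\[
\EE(\xi_x^\eps\,|\,\cG_x^-)=\Phi(Y_x/\sqrt\eps),\qquad\EE(\xi_x^\eps)^2\le K/\eps,\qquad\EE(Y_{x+\eps}-Y_x)^2\le K\eps.
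\]
Since $\xi_x^\eps$ is $\cG^-_{x+\eps}$-measurable, the variables $\xi^\eps_x-\Phi(Y_x/\sqrt\eps)$ are orthogonal at distances at least~$\eps$. So $U_\eps-\int_0^1\Phi(Y_x/\sqrt\eps)\,dx$ is bounded in $L^2$. Also $Q_\eps$ is bounded in $L^1$, because its last two terms telescope. By dominated convergence,
\[
\frac{U_\eps+Q_\eps}{\log(1/\eps)}\to\frac b2\,(\zeta\wedge1)\quad\text{in probability}.
\]
On $\{\zeta<1\}$ we have $c_\eps(Y_1)=c_\eps(0)=0$. So \eqref{eq:key} shows that, on this event, $b\zeta/2$ is the limit of the constants $c_\eps(h)/\log(1/\eps)$. As $\zeta$ has a positive density, $b=0$.

\newitem
\label{it:9}
\emph{The correlation vanishes.}
Now each $F_{x,\cdot}(u)$ with $x\ge0$ is, on $[x,\infty)$, a Brownian motion with variance parameter $\sigma^2$ absorbed at zero. For $\eps<1$ define
\[
N_y^\eps=\frac1\eps\int_0^1\int_0^{Y_x}\big(F_{x,(y\vee x)\wedge(x+\eps)}(u)-u\big)\,du\,dx,\quad y\ge0.
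\]
This is an integral over $(x,u)$ of continuous martingales whose $L^2$-norms are at most $\sigma\eps^{-1/2}\PP(Y_x>u)^{1/2}$, which is integrable. So $N^\eps$ is a square integrable continuous martingale with $N_2^\eps=U_\eps$, and its brackets may be computed under the integral sign.

Let $\pi_y^\eps$ be the image under $(x,u)\mapsto F_{x,y}(u)$ of the measure $\eps^{-1}dx\,du$ on
\[
\{(x,u):x\in[0,1]\cap(y-\eps,y),\ 0<u<Y_x\}.
\]
Its total mass is at most $\sup_{x\le1}Y_x$. By~\eqref{eq:shift} and Lemma~\ref{lem:flow}(ii), formula~\eqref{eq:cov} applies to any two curves from the later of their starting levels onwards. Consequently
\begin{align*}
d\la N^\eps,Y\ra_y&=\sigma^2\beta^\eps_y\,dy,&\beta_y^\eps&=\int q(w,Y_y)\,\pi_y^\eps(dw),\\
d\la N^\eps\ra_y&=\sigma^2\eta^\eps_y\,dy,&\eta_y^\eps&=\iint q(w,w')\,\pi_y^\eps(dw)\,\pi_y^\eps(dw').
\end{align*}
In particular, $(U_\eps)$ is bounded in $L^4$.

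If $u<Y_x$, then $\tau(x,u)\le\tau(0,h)$. The uniform continuity of $L$ thus gives $F_{x,y}(u)-u\to0$ uniformly on the above set. For $0<y<1$, therefore, $\pi_y^\eps$ converges weakly to the Lebesgue measure on $[0,Y_y]$, while for $y>1$ it is eventually zero. The function $q$ is bounded, and it is continuous off the diagonal and the axes. With
\[
m=\int_0^1\rho(\log t)\,dt,
\]
we get, for $0<y<1$,
\[
\beta_y^\eps\to\int_0^{Y_y}q(w,Y_y)\,dw=mY_y,\qquad\eta_y^\eps\to2\int_0^{Y_y}mw\,dw=mY_y^2.
\]

Put $\wt N^\eps=N^\eps-\int_0^\cdot\beta^\eps\,dY$. Then $\la\wt N^\eps,Y\ra=0$, so $\EE(\wt N_2^\eps\,|\,Y)=0$ by~\eqref{eq:orth}. By dominated convergence, $\int_0^2\beta^\eps\,dY$ tends in $L^2$ to $m\int_0^1Y\,dY$, which is a functional of~$Y$. Hence
\begin{equation}
\label{eq:var}
\lim\EE\Var(U_\eps\,|\,Y)=\lim\EE(\wt N_2^\eps)^2=\sigma^2(m-m^2)\,\EE\int_0^1Y_y^2\,dy.
\end{equation}
On the other hand, by~\eqref{eq:key} there are functionals $\Psi_\eps$ of $Y$ such that $U_\eps-\Psi_\eps\to0$ in probability. With $T_n(z)=(z\wedge n)\vee(-n)$,
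\[
\EE\Var(U_\eps\,|\,Y)\le\EE(U_\eps-T_n(\Psi_\eps))^2\le\frac{2\,\EE U_\eps^4}{n^2}+2\,\EE\big(T_n(U_\eps)-T_n(\Psi_\eps)\big)^2.
\]
Letting $\eps\downarrow0$ and then $n\to\infty$, we see that the limit in~\eqref{eq:var} is zero. Thus $m\in\{0,1\}$.

By Bochner's theorem, $\rho(s)=\int\cos(zs)\,\Pi(dz)$ for a positive measure $\Pi$ of mass at most~$1$. Therefore
\[
m=\int_0^\infty e^{-s}\rho(s)\,ds=\int\frac{\Pi(dz)}{1+z^2}.
\]
If $m=1$, then $\Pi$ is the unit mass at zero and $\rho\equiv1$, which Theorem~\ref{th:str} excludes. So $m=0$, and $\rho\equiv0$.

\newitem
\label{it:10}
\emph{The constants.}
We have shown that $H=2/3$, $b=0$ and $\rho\equiv0$. By item~\ref{it:5} and Section~\ref{sec:ex}, $X^{0,+}$ has the same law as $\wt X^{0,+}$, where $\wt X_t=X^*_{t/\sigma}$. Choose a sequence $\eps\downarrow0$ along which \eqref{eq:main} holds $dt\otimes\PP$-a.e. for $X$, and also for $\wt X$ with the coefficients~\eqref{eq:scaled}.

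If a motion is strictly positive on $[s,t]$, then its running minimum is constant there. Moreover, for small $\eps$ the increment $J_\eps(t)-J_\eps(s)$ can be computed from its part above zero. So for almost every path $w$ of $X^{0,+}$, and a.e. $s<t$ in the same excursion interval of $w$, the two equations give two expressions for the same limit:
\[
-\lambda(w_t-w_s)+\theta_+(\ol w_t-\ol w_s)=-\sigma^2(w_t-w_s)+\frac{\sigma^2}4(\ol w_t-\ol w_s).
\]
By continuity this holds for all such $s<t$. Taking $s$ and $t$ after the maximum of an excursion, with $w_s\ne w_t$, we get $\lambda=\sigma^2>0$. Taking them with $\ol w_s<\ol w_t$, we then get $\theta_+=\lambda/4$.

The motion $-X$ is admissible and solves~\eqref{eq:main} with $\theta_+$ and $\theta_-$ interchanged. So $\theta_-=\lambda/4$ too, and both $X^{0,+}$ and $X^{0,-}$ have the same laws as for $(X^*_{t/\sqrt\lambda})$. Lemma~\ref{lem:rec}(ii) finishes the proof of Theorem~\ref{th:uniq}.

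%============================================
\appendix
\section{Results Quoted in the Proofs}
\label{app}
The first proposition collects what we need from~\cite{TW}.

\begin{proposition}[T\'oth and Werner]
\label{prop:TW}
The true self-repelling motion $X^*$ is a motion in the sense of Section~\ref{sec:set}. It is self-similar with index $2/3$ and has the same law as $-X^*$. Moreover:

(i) For finitely many points $(x_i,h_i)\in\bbR\times(0,\infty)$, the curves $(F_{x_i,y}(h_i))_{y\ge x_i}$ are standard Brownian motions started from $h_i$, reflected at zero while $y<0$ and absorbed at zero when $y\ge0$. They move independently until they meet, and they coalesce on meeting.

(ii) For each $(x,h)\in\bbR\times(0,\infty)$, relation~\eqref{eq:TW} holds in probability at $t=\tau(x,h)$.
\end{proposition}

The second is the continuous case of the representation in~\cite{Lamperti}.

\begin{proposition}[Lamperti]
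\label{prop:Lam}
Let $(Y^h)_{h>0}$ be a continuous strong Markov family on $[0,\infty)$, absorbed at zero, such that $(Y_{c^\alpha x}^{ch})_{x\ge0}$ has the law of $cY^h$ for all $c,h>0$. Then, before absorption,
\[
\log Y_x^h=\log h+B\Big(\int_0^x(Y_y^h)^{-\alpha}\,dy\Big),
\]
where $B$ is a Brownian motion with a constant drift and a variance parameter $\sigma^2\ge0$, both independent of~$h$. Equivalently, $Y^h$ solves~\eqref{eq:sde} for some $b\in\bbR$.
\end{proposition}

The third can be found in \cite[Sec.~3.3]{Folland}.

\begin{proposition}[F.~Riesz]
\label{prop:Riesz}
Let $\rho\colon\bbR\to\bbR$ be bounded, even and Borel, and let $\iint\rho(s-t)f(s)f(t)\,ds\,dt\ge0$ for all real $f\in C_c(\bbR)$. Then $\rho$ coincides a.e. with a continuous positive definite function.
\end{proposition}

\end{document}
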